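\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dF}{\mathrm{d}_{\mathcal F}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Parallel spinors on spatially compact Lorentzian manifolds]{Parallel spinors on spatially compact globally hyperbolic Lorentzian manifolds}
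\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial data of a lightlike parallel spinor on a closed Cauchy hypersurface $\Sigma$ consist of a Riemannian metric $h$ and a closed one-form $\alpha$, whose kernel defines a foliation with either compact or dense leaves. We classify the data with dense leaves in every dimension. We prove that $\Sigma$ carries a Ricci-flat metric $h_0$ with a parallel spinor for which $\alpha$ is parallel, and that the allowed metrics $h$ are exactly the smooth limits of metrics $h_0+\alpha\odot\dd f+F\,\alpha\otimes\alpha$, where $f$ and $F$ are functions. Passing to limits is unnecessary if and only if the periods of $\alpha$ are Diophantine. In three dimensions this sharpens and corrects a classification of Murcia and Shahbazi. Finally, we show that the dominant energy condition forces the space-time to split, for either type of leaves. Consequently, a closed spin manifold carries dominant energy data with non-invertible Dirac--Witten operator if and only if it admits a Riemannian parallel spinor.
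\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A parallel spinor on a globally hyperbolic Lorentzian manifold can be studied through the data that it induces on a Cauchy hypersurface $\Sigma$, since the corresponding initial value problem is well posed \cite{BLL,LL}. Suppose that its Dirac current is lightlike, as is always the case for a real spinor in four dimensions. The data then amount to a Riemannian metric $h$ and a nowhere vanishing closed one-form $\alpha$, subject to a holonomy condition. Adapting the terminology of Murcia and Shahbazi \cite{MS}, we call $(h,\alpha)$ a \emph{parallel Cauchy pair}. This article is concerned with the classification of such pairs when $\Sigma$ is closed. The leaves of $\ker\alpha$ are then either all compact or all dense.

In dimension three, Murcia and Shahbazi \cite[\S 3.3]{MS} proved that $\Sigma$ is a torus bundle over the circle, and they gave descriptions of $h$ according to whether the leaves are planes, cylinders or tori. In arbitrary dimension the case of compact leaves is well understood. Ammann, Kr\"oncke and M\"uller \cite{AKM} constructed solutions from curves of Riemannian metrics with parallel spinors. Ammann, Gl\"ockle and Kr\"oncke \cite{AGK} turned this construction into a correspondence, and proved rigidity under the dominant energy condition. For dense leaves, the best general result that we know of is topological. Ammann and Gl\"ockle \cite{AG} showed that $\pi_1(\Sigma)$ is virtually an extension of a free abelian group by a free abelian group; see \cite{GG} for a recent application.

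Our main result, Theorem \ref{thm:main}, classifies the pairs with dense leaves in every dimension. It states that $\Sigma$ itself carries a metric $h_0$ with a parallel spinor for which $\alpha$ is parallel, and that the parallel Cauchy pairs with one-form $\alpha$ are precisely the $C^\infty$ limits of the metrics:
\begin{equation}\label{eq:std}
h=h_0+\alpha\odot\dd f+F\,\alpha\otimes\alpha\,,\qquad f,F\in C^\infty(\Sigma)\,,
\end{equation}
where $h_0$ ranges over all such metrics. Moreover, every pair is itself of the form \eqref{eq:std} if and only if $\alpha$ is Diophantine. It follows that a closed spin manifold admits a pair with dense leaves if and only if it admits a Riemannian parallel spinor and $b_1(\Sigma)\geq2$. Theorem \ref{thm:three} gives the resulting classification in dimension three. There, plane and cylinder leaves occur only on $T^3$, so the non-trivial circle bundles allowed in \cite{MS} do not appear. On the other hand, the family of metrics is larger than stated in \cite{MS}; see Remark \ref{rem:MS}.

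Our second result, Theorem \ref{thm:dec}, states that a parallel Cauchy pair satisfies the dominant energy condition if and only if it is of the form \eqref{eq:std} with $F=0$. For compact leaves this rigidity is due to \cite{AGK}; our proof is different and makes no assumption on the leaves. Corollary \ref{cor:DW} then characterizes the closed spin manifolds on which all dominant energy data have invertible Dirac--Witten operator. This confirms, in a stronger form, the expectation in the introduction of \cite{AG} that invertibility holds whenever $\pi_1(\Sigma)$ is not virtually abelian. A work in preparation by Ammann and Gl\"ockle, \emph{From parallel Lorentzian spinors to parallel Riemannian spinors}, is cited in \cite{AGK}. We have not seen it, and it may overlap with some of these statements.

\subsection{Outline of the paper}

Section \ref{sec:pairs} introduces parallel Cauchy pairs and the metrics \eqref{eq:std}. In Section \ref{sec:top} we determine the universal cover, the fundamental group and the diffeomorphism type of a pair with dense leaves. Section \ref{sec:class} contains the classification, and Section \ref{sec:dec} treats the dominant energy condition.

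\subsection{Conventions}

Throughout, $\Sigma$ is a closed connected spin manifold of dimension $n\geq2$. Lorentzian metrics have signature $(-,+,\dots,+)$. Spinors are complex, and parallel spinors are non-zero. We write $\alpha\odot\zeta=\alpha\otimes\zeta+\zeta\otimes\alpha$ and $\alpha^2=\alpha\otimes\alpha$. For an $\R^k$-valued one-form we set $\theta^2=\sum_i\theta^i\otimes\theta^i$.

\section{Parallel spinors and parallel Cauchy pairs}\label{sec:pairs}

\subsection{General theory}

Let $\alpha$ be a nowhere vanishing closed one-form on $\Sigma$. We denote by $\cF$ the foliation tangent to $\ker\alpha$ and by $\dF$ the exterior derivative along its leaves. A Riemannian metric $h$ determines a vector field $X$ orthogonal to $\cF$ with $\alpha(X)=1$. It also determines a metric connection $D$ on $T\cF$, the orthogonal projection of $\nabla^h$. The bundle $T\cF$ inherits a spin structure from $\Sigma$.

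\begin{definition}
We say that $(h,\alpha)$ is a \emph{parallel Cauchy pair} if $(T\cF,D)$ admits a parallel spinor. The set of such metrics $h$ is denoted by $\Sol(\Sigma,\alpha)$.
\end{definition}

The set $\Sol(\Sigma,\alpha)$ is closed in the space of Riemannian metrics with the $C^\infty$ topology, because unit parallel spinors of a convergent sequence of connections subconverge. The leaves of a parallel Cauchy pair carry parallel spinors and are therefore Ricci-flat.

We recall the standard relation with Lorentzian geometry \cite{BLL,LL,AGK}. Let $(M,g)$ be globally hyperbolic with spacelike Cauchy hypersurface $\Sigma$ and a future-directed parallel null vector field $V$. Let $h$ be the induced metric and $\alpha=-g(V,\cdot)|_{T\Sigma}$. Every integral curve of $V$ meets $\Sigma$ exactly once. Hence the flow of $V$ identifies $(M,g)$ with an open subset of the \emph{Killing development}:
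\begin{equation}\label{eq:KD}
(\R\times\Sigma\,,\ g=h-\alpha\odot\dd v)\,,\qquad V=\partial_v\,.
\end{equation}
Conversely, for any $(h,\alpha)$ the metric \eqref{eq:KD} is globally hyperbolic, the level sets of $v$ are Cauchy hypersurfaces, and $\partial_v$ is null and parallel. Up to a sign convention, the second fundamental form of $\Sigma$ is $\Theta=-|\alpha|^{-1}\nabla^h\alpha$.

The spinors annihilated by $V$ form a spinor bundle of $V^\perp/V$, and the latter is the pull-back of $(T\cF,D)$. Thus \eqref{eq:KD} has a parallel spinor with Dirac current proportional to $V$ if and only if $(h,\alpha)$ is a parallel Cauchy pair. In that case:
\begin{equation}\label{eq:ric}
\Ric^g=\rho\,\alpha^2\,,\qquad\rho\in C^\infty(\Sigma)\,.
\end{equation}

\begin{remark}\label{rem:n3}
For $n=3$, the bundle $T\cF$ has a parallel spinor for some spin structure if and only if it has a $D$-parallel orthonormal coframe $(e_l,e_n)$. Then $\mathfrak e=(\alpha/|\alpha|,e_l,e_n)$ and $\Theta$ form a parallel Cauchy pair in the sense of \cite{MS}. Every pair $(\mathfrak e,\Theta)$ of \cite{MS} arises in this way, with $\alpha=e^{\mathfrak f}e_u$ and $\dd\mathfrak f=-\Theta(e_u)$.
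\end{remark}

Let $\Gamma=\pi_1(\Sigma)$. On the universal cover $\tilde\Sigma$ we have $\alpha=\dd s$ and $s\circ\gamma=s+\tau_\gamma$, where $\tau\colon\Gamma\to\R$ is the period homomorphism. The flow of $X$ identifies $\tilde\Sigma$ with $\R\times L_0$, where $L_t=s^{-1}(t)$. In particular, each $L_t$ is complete, connected and simply connected. Let $r$ be the rank of $\tau(\Gamma)$. If $r=1$ the leaves of $\cF$ are compact. If $r\geq2$ then $\tau(\Gamma)$ is dense in $\R$ and every leaf is dense in $\Sigma$.

\begin{definition}
Let $r\geq 2$ and let $\tau_1,\dots,\tau_r$ be a basis of $\tau(\Gamma)$. The form $\alpha$ is \emph{Diophantine} if there are $c,\nu>0$ such that:
\[
\max_{i,j}|m_i\tau_j-m_j\tau_i|\geq c\,|m|^{-\nu}\qquad\text{for all }m\in\Z^r\setminus\{0\}\,.
\]
\end{definition}

This condition is unchanged by a rational change of basis, and hence by passing to finite covers. For $r=2$ it says that $\tau_2/\tau_1$ is not a Liouville number.

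\subsection{Standard Cauchy pairs}

For a one-form $\zeta$, let $\zeta^\sharp\in\Gamma(T\cF)$ be the dual of $\zeta|_{T\cF}$.

\begin{lemma}\label{lem:shift}
Let $h$ and $h'=h+\alpha\odot\zeta$ be Riemannian metrics. Then $X'=X-\zeta^\sharp$, and for every vector field $U$ and all $Z,Z'\in\Gamma(T\cF)$:
\[
h(D'_UZ-D_UZ,Z')=\tfrac12\,\alpha(U)\,\dd\zeta(Z,Z')\,.
\]
In particular, $D'=D$ if $\dF\zeta=0$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, subtract the two Koszul formulas and use $\alpha([U,Z])=-Z(\alpha(U))$.
\end{proof}

\begin{definition}
A \emph{model metric} for $\alpha$ is a Riemannian metric $h_0$ which admits a parallel spinor and satisfies $\nabla^{h_0}\alpha=0$. A Riemannian metric is \emph{standard} if it is of the form \eqref{eq:std} for some model metric $h_0$. The set of standard metrics is denoted by $\Std(\Sigma,\alpha)$.
\end{definition}

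Model metrics are Ricci-flat. They are exactly the elements of $\Sol(\Sigma,\alpha)$ for which $\alpha$ is parallel. By Lemma \ref{lem:shift} we have $\Std(\Sigma,\alpha)\subset\Sol(\Sigma,\alpha)$.

\begin{lemma}\label{lem:model}
Let $h_1$ be a model metric.
\begin{enumerate}
\item If $\chi$ is a closed one-form, every Riemannian metric $h_1+\alpha\odot\chi+F\alpha^2$ is standard.
\item If $\dF\zeta=0$ and $h_1+\alpha\odot\zeta$ is a model metric, then $\zeta^\sharp$ is parallel along the leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the theorems of Hodge and Bochner, $\chi=\eta+\dd f$ with $\eta$ parallel. For a large constant $C$, the tensor $h_0=h_1+\alpha\odot\eta+C\alpha^2$ is a $\nabla^{h_1}$-parallel metric. Thus $\alpha$ is $h_0$-parallel, and $h_0$ is a model metric by Lemma \ref{lem:shift}.

(2) The leaves are totally geodesic for both metrics. Hence the Lie derivatives of $h_1|_{T\cF}$ along $X$ and along $X-\zeta^\sharp$ vanish. So $\zeta^\sharp$ is a Killing field on each leaf whose dual form is closed, and it is therefore parallel.
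\end{proof}

\section{The topology and geometry of pairs with dense leaves}\label{sec:top}

In this section $(h,\alpha)$ is a parallel Cauchy pair with $r\geq2$.

\subsection{The universal cover}

The use of the Cheeger--Gromoll splitting theorem \cite{CG} on the leaves goes back to \cite{AG}. We need the splitting to depend smoothly on the leaf.

\begin{lemma}\label{lem:triv}
There is a closed simply connected Ricci-flat manifold $(N,g_N)$, possibly a point, and a diffeomorphism $\R\times Y\to\tilde\Sigma$, where $Y=\R^k\times N$, which maps each $\{t\}\times Y$ isometrically onto $L_t$. The isometry group of $N$ is finite.
\end{lemma}

\begin{proof}
By \cite{CG}, $L_t=\R^{k(t)}\times N_t$, where $N_t$ contains no line. The time $\epsilon$ flow of $X$ is $e^{C|\epsilon|}$-bi-Lipschitz between leaves. Therefore, if $p_j\in L_t$, $\gamma_j\in\Gamma$ and $\gamma_jp_j\to q\in L_{t'}$, then $(L_t,p_j)\to(L_{t'},q)$ in the pointed Gromov--Hausdorff sense.

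Choose $t$ with $k=k(t)$ maximal. If $N_t$ were not compact, we could let $p_j$ diverge along a ray of $N_t$, and choose $\gamma_j$ such that $\gamma_jp_j$ subconverges. The limit leaf would contain an isometric copy of $\R^{k+1}$, contradicting maximality. So $N=N_t$ is compact, and $Y=L_t$ has a cocompact isometry group. By density every $L_{t'}$ is a pointed limit of $Y$, and is hence isometric to $Y$. Since $b_1(N)=0$, Bochner's theorem shows that $N$ has no non-zero Killing fields, so its isometry group is finite.

Let $E\subset T\cF$ be the distribution tangent to the Euclidean factors. It is the fixed space of the holonomy of each $L_t$. Given $p$, choose finitely many loops at $p$ in its leaf whose holonomies have $E_p$ as common fixed space, and move them to nearby leaves by the flow of $X$. The common fixed space of the moved loops contains $E$. By semicontinuity it has dimension at most $k$, so it equals $E$. Hence $E$ is smooth along the flow line through $p$, and by parallel transport it is smooth everywhere.

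Choose an orthonormal frame of $E$ along one flow line, and extend it by parallel transport in the leaves. The dual coframe is $\dF x$ for a smooth map $x\colon\tilde\Sigma\to\R^k$ vanishing on that flow line, and the flows of the frame identify $\tilde\Sigma$ with $\R^k\times x^{-1}(0)$. The submersion $s\colon x^{-1}(0)\to\R$ has compact connected fibres, so it is a trivial bundle. We obtain a smooth family $q_s$ of mutually isometric metrics on $N$.

By Ebin \cite{Ebin}, the orbit of a metric $q$ under the diffeomorphism group is an embedded submanifold of the space of metrics (in Sobolev completions), with tangent space $\{\cL_Wq\}$. Hence $\partial_sq_s=\cL_{W_s}q_s$. Taking the divergence gives an elliptic equation for $W_s$ which is uniquely solvable, because there are no Killing fields. So $W_s$ is smooth in $s$, and its flow makes the family $q_s$ constant.
\end{proof}

\begin{proposition}\label{prop:cover}
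The coordinates $(s,x,y)\in\R\times\R^k\times N$ can be chosen so that $D$ is the pull-back of the Levi-Civita connection of $Y$, and:
\begin{gather}
h=\dd x^2+g_N+\dd s\odot\dd\phi+H\,\dd s^2\,,\qquad\phi,H\in C^\infty(\tilde\Sigma)\,,\label{eq:h}\\
\gamma(s,x,y)=(s+\tau_\gamma\,,\ A_\gamma x+b_\gamma(s)\,,\ \varphi_\gamma(y))\,,\qquad\gamma\in\Gamma\,,\label{eq:action}
\end{gather}
where $A\colon\Gamma\to\mathrm O(k)$ and $\varphi\colon\Gamma\to\mathrm{Isom}(N)$ are homomorphisms.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:triv}, $h=g_Y+\dd s\odot\beta+H\,\dd s^2$ for a family $\beta$ of one-forms on $Y$. Set $\omega=\dd_Y\beta$. Lemma \ref{lem:shift}, applied to $\dd s^2+g_Y$, gives:
\begin{equation}\label{eq:D}
D=\nabla^Y+\tfrac12\,\dd s\otimes\omega\,.
\end{equation}
The parallel spinor $\psi$ therefore satisfies $\nabla^Y\psi=0$ and $\partial_s\psi=c\,\omega\cdot\psi$, for a non-zero universal constant $c$. Since $\partial_s\psi$ is parallel on $Y$, we have $(\nabla^Y\omega)\cdot\psi=0$. Clifford contraction and $\dd_Y\omega=0$ give $(\delta_Y\omega)\cdot\psi=0$, whence $\delta_Y\omega=0$.

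Fix $s$. We use a Liouville argument, in the spirit of \cite{LS}. A bounded harmonic form on $Y$ is independent of $x$, and its coefficients with respect to the $\dd x^I$ are harmonic forms on $N$. Indeed, pairing a coefficient with an eigenform of $N$ of eigenvalue $\lambda\geq0$ gives a bounded solution of $\sum\partial_i^2u=\lambda u$ on $\R^k$. Such a solution is constant, and it vanishes if $\lambda>0$.

The tensor $S=\cL_{\beta^\sharp}g_Y=-(\cL_Xh)|_{T\cF}$ descends to $\Sigma$, so $S$ and $\nabla^YS$ are bounded. Moreover:
\[
\partial_{x^i}\omega=\dd_Y(\partial_{x^i}\beta+\dd_Y\beta_i)=\dd_Y(\iota_{\partial_{x^i}}S)\,.
\]
Thus $\partial_{x^i}\omega$ is bounded, closed and coclosed, and hence independent of $x$. By Stokes' theorem, the integral of its squared norm over $\{|x|\leq R\}\times N$ is $O(R^{k-1})$, so $\partial_{x^i}\omega=0$. It follows that $\omega$ itself is bounded and harmonic. Its mixed components vanish because $b_1(N)=0$. Its component along $N$ is harmonic and exact, so it vanishes too. Therefore $\omega$ is a constant two-form on $\R^k$, depending only on $s$.

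By \eqref{eq:D}, we can now rotate $x$ by a matrix depending on $s$ so that the frame $\partial_{x^i}$ becomes $D$-parallel. In the new coordinates $\omega=0$. Hence $\beta=\dd_Y\phi$, which gives \eqref{eq:h} after redefining $H$. Deck transformations act on the leaves by elements of $\mathrm{Isom}(\R^k)\times\mathrm{Isom}(N)$. The second component is independent of $s$ because $\mathrm{Isom}(N)$ is finite. The matrix $A_\gamma$ is independent of $s$ because $\gamma$ preserves $D$.
\end{proof}

By \eqref{eq:action}, $\Gamma$ acts properly and cocompactly on $B=\R\times\R^k$. Let $\phi_0(s,x)$ be the average of $\phi$ over $N$. The form $\dd_N\phi=h(\partial_s,\cdot)|_{TN}$ is $\Gamma$-invariant, and so is its primitive $f=\phi-\phi_0$ of mean zero. Averaging the invariant tensor $h-g_N-\dd s\odot\dd f$ over $N$, we obtain:
\begin{equation}\label{eq:split}
h=h_B+g_N+\alpha\odot\dd f+F\alpha^2\,,\qquad h_B=\dd x^2+\dd s\odot\dd\phi_0+H_0\,\dd s^2\,,
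\end{equation}
where $f,F\in C^\infty(\Sigma)$ and $h_B$ is a $\Gamma$-invariant tensor on $B$. Adding a constant to $H_0$, we may assume that $h_B$ is Riemannian. Its normal field $X_B=\partial_s-\nabla_x\phi_0$ is $\Gamma$-invariant. We also write $\cF$ for the foliation of $B$ by the level sets of $s$.

\subsection{The fundamental group}

\begin{lemma}\label{lem:central}
There is a finite index subgroup $\Gamma'\subset\Gamma$ acting trivially on $N$ such that $\Lambda=\Gamma'\cap\ker\tau$ is central in $\Gamma'$ and acts on each leaf of $B$ as a discrete group of translations.
\end{lemma}

\begin{proof}
The finite index subgroup $\Gamma_1=\ker\varphi$ acts freely on $B$. The group $\Gamma_1\cap\ker\tau$ acts on each leaf as a discrete group of Euclidean isometries. By Bieberbach's theorem \cite[\S3.2]{Wolf}, it has a finite index subgroup $\Lambda\cong\Z^d$, which we may take to be characteristic.

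Let $\pi$ be the orthogonal projection onto the fixed space of $A(\Lambda)$. Since $\Lambda$ is abelian, it has a fixed point in the quotient of each leaf by this fixed space. So it preserves an affine subspace of the leaf, on which $\lambda$ acts as the translation by $\pi b_\lambda(s)$. Hence the squared minimal displacement $Q_s(\lambda)=|\pi b_\lambda(s)|^2$ is a positive definite quadratic form on $\Lambda\otimes\R$, continuous in $s$. It satisfies:
\[
Q_{s+\tau_\gamma}(\gamma\lambda\gamma^{-1})=Q_s(\lambda)\,,\qquad\gamma\in\Gamma_1\,.
\]
Thus $Q_s(\lambda)$ lies in the closed discrete set $Q_0(\Lambda)$ for a dense set of values of $s$, and so $Q_s$ is constant.

Conjugation therefore preserves a positive definite form on $\Lambda$, and the centralizer $C$ of $\Lambda$ in $\Gamma_1$ has finite index. The displacement $|A_\lambda x+b_\lambda(s)-x|$ is $C$-invariant, hence bounded on $B$, which forces $A_\lambda=1$. Finally, $C/\Lambda$ is finitely generated with finite commutator subgroup, so it has a free abelian subgroup of finite index. We take $\Gamma'$ to be its preimage.
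\end{proof}

Note that $\Lambda$ contains all commutators of $\Gamma'$, and that $\tau$ embeds $\Gamma'/\Lambda\cong\Z^r$ densely in $\R$.

\begin{lemma}\label{lem:cocycle}
Let $a\colon\Gamma'\to\mathrm U(1)$ be a character, and let $z\in C^\infty(B,\mathbb C)$ satisfy:
\[
z\circ\gamma=a_\gamma z+c_\gamma(s)\,,\qquad z\circ(\gamma\gamma')=z\circ(\gamma'\gamma)\,,\qquad\gamma,\gamma'\in\Gamma'\,.
\]
Assume that either $a=1$, or $a\neq e^{i\kappa\tau}$ for all $\kappa\in\R$. Then there is a homomorphism $\mu\colon\Gamma'\to\mathbb C$, which is zero in the second case, such that:
\begin{enumerate}
\item There are $u_J\in C^\infty(\R,\mathbb C)$ with $u_J(s+\tau_\gamma)-a_\gamma u_J(s)\to c_\gamma(s)-\mu(\gamma)$ uniformly in $s$, for each $\gamma$.
\item For every $\epsilon>0$ there is $w\in C^\infty(B,\mathbb C)$ with $w\circ\gamma=a_\gamma w+\mu(\gamma)$ and $|\dF(w-z)|<\epsilon$.
\end{enumerate}
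\end{lemma}

\begin{proof}
The hypotheses give:
\begin{equation}\label{eq:cocycle}
c_\gamma(s+\tau_{\gamma'})-a_{\gamma'}c_\gamma(s)=c_{\gamma'}(s+\tau_\gamma)-a_\gamma c_{\gamma'}(s)\,.
\end{equation}
Rescale $s$ so that $\tau_{\gamma_1}=1$ for some $\gamma_1$. In the second case, multiply $z$ by a suitable $e^{-i\kappa s}$ so that $a_{\gamma_1}=1$. The equation $u(s+1)-u(s)=c_{\gamma_1}(s)$ has a smooth solution, and subtracting it from $z$ we may assume $c_{\gamma_1}=0$. By \eqref{eq:cocycle}, every $c_\gamma$ is then $1$-periodic, and the Fourier coefficients satisfy:
\[
(e^{2\pi ij\tau_{\gamma'}}-a_{\gamma'})\,\hat c_\gamma(j)=(e^{2\pi ij\tau_\gamma}-a_\gamma)\,\hat c_{\gamma'}(j)\,.
\]
The characters $e^{2\pi ij\tau}$ and $a$ differ unless $a=1$ and $j=0$. In that exceptional case $\mu(\gamma)=\hat c_\gamma(0)$ is a homomorphism, and we set $\hat u_0=0$. In all other cases $\hat c_\gamma(j)=(e^{2\pi ij\tau_\gamma}-a_\gamma)\hat u_j$, with $\hat u_j$ independent of $\gamma$. The sums $u_J=\sum_{|j|\leq J}\hat u_je^{2\pi ijs}$ give (1).

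For (2), choose $\chi\in C_c^\infty(B)$ with $\sum_{\gamma\in\Gamma'}\chi\circ\gamma=1$. Put $z_J=z-u_J(s)$ and:
\[
w_J=\sum_{\gamma\in\Gamma'}(\chi\circ\gamma)\,a_\gamma^{-1}\big(z_J\circ\gamma-\mu(\gamma)\big)\,.
\]
This function has the required equivariance. By (1), $w_J-z_J=\sum(\chi\circ\gamma)\,\epsilon_{\gamma,J}(s)$, where $\epsilon_{\gamma,J}\to0$ uniformly for each $\gamma$. Hence $\dF(w_J-z)\to0$ on compact sets. Its norm is $\Gamma'$-invariant, so the convergence is uniform on $B$.
\end{proof}

\begin{proposition}\label{prop:abelian}
The group $\Gamma'$ is abelian, and $A_\gamma=1$ for every $\gamma\in\Gamma'$.
\end{proposition}

\begin{proof}
We proceed in four steps.

\emph{Step 1. There is $\Omega\in\mathfrak{so}(k)$ with $A_\gamma=e^{\tau_\gamma\Omega}$ on $\Gamma'$.} The group $A(\Gamma')$ is abelian. So the complex-valued linear functions on $\R^k$ have a basis of functions $z$ with $z\circ\gamma=a_\gamma z+c_\gamma(s)$. It suffices to show that each of these characters $a$ is of the form $e^{i\kappa\tau}$. Indeed, $\kappa$ is then determined by $a$, and we let $\Omega$ act as $i\kappa$ on the corresponding eigenspace.

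Suppose that $c_\lambda\not\equiv0$ for some $\lambda\in\Lambda$. Centrality gives $c_\lambda(s+\tau_\gamma)=a_\gamma c_\lambda(s)$. By density, $|c_\lambda|$ and $\dot c_\lambda/c_\lambda$ are constant, which proves the claim. Otherwise $z$ is $\Lambda$-invariant. If the claim failed, Lemma \ref{lem:cocycle} would give $w$ with $\Gamma'$-invariant, hence bounded, modulus and with $\dF w$ uniformly as close as we like to the non-zero constant form $\dd z$. This is impossible on $\R^k$.

\emph{Step 2. Commutators.} Set:
\[
\xi=e^{-s\Omega}x\,,\qquad p=X_B(\xi)=-\Omega\xi-\nabla_\xi\phi_0\,.
\]
Then $\xi\circ\gamma=\xi+c_\gamma(s)$ for certain $\R^k$-valued functions $c_\gamma$, and $p\circ\gamma=p+\dot c_\gamma(s)$. For $\lambda\in\Lambda$, centrality and density show that $c_\lambda$ is constant. The map $\lambda\mapsto c_\lambda$ is an isomorphism onto a discrete subgroup $c(\Lambda)\subset\R^k$.

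Since $p$ is $\Lambda$-invariant, Lemma \ref{lem:cocycle} applies to its components. It gives a homomorphism $\mu\colon\Gamma'/\Lambda\to\R^k$. If $\gamma\gamma'=\lambda\gamma'\gamma$, then:
\[
c_\lambda=\int_0^{\tau_{\gamma'}}\dot c_\gamma\,\dd s-\int_0^{\tau_\gamma}\dot c_{\gamma'}\,\dd s=\tau_{\gamma'}\mu(\gamma)-\tau_\gamma\mu(\gamma')\,.
\]
The first equality follows by comparing $\xi\circ(\gamma\gamma')$ with $\xi\circ(\lambda\gamma'\gamma)$. The second follows from Lemma \ref{lem:cocycle}(1), because the middle expression vanishes when $\dot c_\gamma$ is replaced by $u(s+\tau_\gamma)-u(s)$ for every $\gamma$.

We claim that the two-form $\mu\wedge\tau$ on $\Gamma'/\Lambda\cong\Z^r$ takes values in a line $\R e\subset\R^k$. This is clear if $r=2$. Let $r\geq3$, and let $\ell$ be a linear form on $\R^k$ which is integral on $c(\Lambda)$. Then $(\ell\circ\mu)\wedge\tau$ is an integral two-form. If it were non-zero, its kernel would be a rational subspace of dimension $r-2>0$ contained in $\ker\tau$. This is impossible, since $\tau$ is injective on $\Z^r$. Such forms $\ell$ span $(\R^k)^*$, so $\mu\wedge\tau=0$.

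\emph{Step 3. $\Omega=0$.} Let $e'\perp e$. By Step 2, $\langle\mu,e'\rangle=c\,\tau$ for a constant $c$. Let $w$ be given by Lemma \ref{lem:cocycle}(2) for the function $\langle p,e'\rangle$. Then $w-cs$ is invariant, hence bounded. Since $\epsilon$ is arbitrary, $\langle p,e'\rangle=o(|\xi|)$ on the leaf $s=0$.

Now let $e',e''$ be orthonormal and orthogonal to $e$. The circulation of $p$ around the square spanned by $Re'$ and $Re''$ is $o(R^2)$. On the other hand it equals $-2R^2\langle\Omega e',e''\rangle$, because gradients have no circulation. Hence the two-form $\Omega$ vanishes on $e^\perp$, and it is decomposable.

By Proposition \ref{prop:cover}, the parallel spinor $\psi$ depends only on $y\in N$. Every $\gamma\in\Gamma'$ preserves $\psi$ and acts on $T\cF=\R^k\oplus TN$ as $e^{\tau_\gamma\Omega}\oplus\mathrm{id}$. By density, the spin lift of $e^{t\Omega}\oplus\mathrm{id}$ maps $\psi$ to $\pm\psi$ for every $t\in\R$, so $\Omega\cdot\psi=0$. A non-zero decomposable two-form acts invertibly on spinors. Therefore $\Omega=0$ and $A|_{\Gamma'}=1$.

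\emph{Step 4. $\Gamma'$ is abelian.} We now have $\xi=x$ and $\nabla_x(\phi_0\circ\gamma-\phi_0)=-\dot c_\gamma(s)$. Fix $\lambda\in\Lambda$. Then $\phi_0\circ\lambda-\phi_0=u(s)$ is a function of $s$ alone. Since $\lambda$ is central:
\[
u(s+\tau_\gamma)-u(s)=(\phi_0\circ\gamma-\phi_0)\circ\lambda-(\phi_0\circ\gamma-\phi_0)=-\langle\dot c_\gamma(s),c_\lambda\rangle\,.
\]
So the function $\langle x,c_\lambda\rangle+\int_0^su$ changes by a constant under each $\gamma\in\Gamma'$. These constants define a homomorphism $\Gamma'\to\R$ whose value at $\lambda$ is $|c_\lambda|^2$. If $\lambda$ is a commutator, it follows that $c_\lambda=0$, that is, $\lambda=1$.
\end{proof}

\begin{example}
Step 3 needs the spinor on $\Sigma$ itself. Let $\Sigma$ be a compact quotient of the Heisenberg group, with left-invariant metric $\dd s^2+\dd y^2+(\dd z+y\,\dd s)^2$, and choose the lattice so that $\alpha=\dd s$ has dense periods. By \eqref{eq:D}, the connection $D$ is flat, and its holonomy consists of the rotations by the angles $\tau_\gamma/2$. So \eqref{eq:ric} holds and there is a parallel spinor on the universal cover, but $\Gamma$ is not virtually abelian.
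\end{example}

\subsection{The diffeomorphism type}

Replace $\Gamma'$ by a finite index subgroup which is normal in $\Gamma$. Set $\T=B/\Gamma'$ and $G=\Gamma/\Gamma'$, so that $\Sigma=(\T\times N)/G$. By Proposition \ref{prop:abelian}, $\theta=\dF x$ descends to a leafwise coframe on $\T$. It is \emph{equivariant}, meaning that $\gamma^*\theta=A_\gamma\theta$ for $\gamma\in G$.

\begin{proposition}\label{prop:torus}
There is a closed equivariant $\R^k$-valued one-form $\vartheta$ on $\T$ such that $\vartheta|_{T\cF}-\theta$ has operator norm less than $1$ everywhere. For every such $\vartheta$, the manifold $(\T,\alpha^2+\vartheta^2)$ is a flat torus on which $G$ acts isometrically, and $\alpha^2+\vartheta^2+g_N$ descends to a model metric on $\Sigma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cocycle}(2) to the functions $x^i$ and take real parts. We obtain a closed form $\dd w$ on $\T$ whose restriction to $T\cF$ is uniformly close to $\theta$. Its average $\vartheta=|G|^{-1}\sum_{\gamma\in G}A_\gamma^{-1}\gamma^*\dd w$ is equivariant and satisfies the same bound.

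For any such $\vartheta$, the forms $(\alpha,\vartheta)$ are a closed coframe on a closed manifold. So $\T$ is a torus on which they are translation invariant. The metric $\alpha^2+\vartheta^2+g_N$ is $G$-invariant and $\alpha$ is parallel for it. Consider the automorphism of $T\cF\to\Sigma$ which is the identity on $TN$ and takes the frame dual to $\theta$ to the frame dual to $\vartheta$. By Proposition \ref{prop:cover}, it takes the metric and connection induced by $h$ to those induced by $\alpha^2+\vartheta^2+g_N$. By the bound on $\vartheta|_{T\cF}-\theta$, it is homotopic to the identity, so it respects the spin structure. It therefore carries $\psi$ to a parallel spinor.
\end{proof}

\section{Classification of parallel Cauchy pairs}\label{sec:class}

\subsection{Small divisors}

Keep the notation of Section \ref{sec:top}, and fix a flat metric on $\T$ as in Proposition \ref{prop:torus}. Let $X_0$ be its normal field. We identify leafwise forms with forms annihilating $X_0$, and from now on a dot over such a form denotes $\cL_{X_0}$.

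The Fourier modes of $\T$ are indexed by the lattice of constant one-forms $m$ with integral periods. Let $m_\cF$ be the component of $m$ orthogonal to $\alpha$. Since the leaves are dense, $m_\cF\neq0$ for $m\neq0$. On the mode $m$ the operator $\dF$ is $2\pi i\,m_\cF\wedge$. Define:
\[
\cK=\frac{\iota_{m_\cF}}{2\pi i\,|m_\cF|^2}\quad\text{on the mode }m\neq0\,,\qquad\cK=0\quad\text{on the mode }0\,.
\]
Every leafwise closed trigonometric polynomial $\eta$ with mean $\bar\eta$ satisfies $\eta=\bar\eta+\dF\cK\eta$. Both $\cK$ and the projection $\Pi_J$ onto the modes $|m|\leq J$ commute with $G$.

If $\alpha$ is Diophantine, then $|m_\cF|\geq c|m|^{-\nu}$ for some $c,\nu>0$. To see this, choose a basis of the lattice in which $\alpha=(\tau_1,\dots,\tau_r,0,\dots,0)$, and note that $|m_\cF|$ is comparable to $|m\wedge\alpha|$. In that case $\cK$ and the identity above extend to smooth forms. This is the classical small divisor argument; compare \cite{AS}. For general $\alpha$ we use instead that the divisors are large at infinitely many scales.

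\begin{lemma}\label{lem:scales}
There are $c>0$ and a sequence $J\to\infty$ such that $|m_\cF|\geq c/J$ whenever $0<|m|\leq2J$.
\end{lemma}

\begin{proof}
We may assume that $\inf_{m\neq0}|m_\cF|=0$. Given $\epsilon>0$, let $m'$ be a shortest non-zero lattice vector with $|m'_\cF|<\epsilon$. Then $|m'|\to\infty$ as $\epsilon\to0$. If $0<|m|<|m'|$, then $|m_\cF|>|m'_\cF|$, so $m$ and $m'$ are linearly independent. Hence, for a constant $c_0>0$ depending only on the lattice:
\[
c_0\leq|m\wedge m'|\leq|m_\cF|\,|m'|+|m|\,|m'_\cF|\leq2|m'|\,|m_\cF|\,.
\]
Take $J=|m'|/3$.
\end{proof}

\subsection{Pairs with dense leaves}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed connected spin manifold of dimension $n\geq2$, and let $\alpha$ be a nowhere vanishing closed one-form on $\Sigma$ with non-compact leaves.
\begin{enumerate}
\item $\Sol(\Sigma,\alpha)$ is non-empty if and only if $\Sigma$ has a Ricci-flat metric with a parallel spinor for which $\alpha$ is parallel.
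\item $\Sol(\Sigma,\alpha)$ is the closure of $\Std(\Sigma,\alpha)$ in the space of Riemannian metrics with the $C^\infty$ topology.
\item If $\Sol(\Sigma,\alpha)$ is non-empty, then $\Sol(\Sigma,\alpha)=\Std(\Sigma,\alpha)$ if and only if $\alpha$ is Diophantine.
\item A standard metric has a unique expression \eqref{eq:std} with $|\alpha|_{h_0}=1$ and $\int_\Sigma f\,\mathrm{vol}_{h_0}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Proposition \ref{prop:torus}.

(2) The set $\Sol(\Sigma,\alpha)$ is closed and contains $\Std(\Sigma,\alpha)$. Conversely, let $h\in\Sol(\Sigma,\alpha)$ and decompose it as in \eqref{eq:split}. On $\T$ we can write:
\[
h_B=\theta^2+\alpha\odot\zeta+F_0\,\alpha^2\,,
\]
with a $G$-invariant leafwise one-form $\zeta$ and a $G$-invariant function $F_0$. On $B$ we have $\dd x=\theta+X_0(x)\,\alpha$, so $\zeta=\langle X_0(x),\theta\rangle+\dF\phi_0$. Since $\dF(X_0(x))=\dot\theta$, it follows that:
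\begin{equation}\label{eq:quad}
\dF\theta=0\,,\qquad\dF\zeta=\varpi:=\sum_i\dot\theta^i\wedge\theta^i\,.
\end{equation}

We approximate $(\theta,\zeta)$ by trigonometric polynomials which solve \eqref{eq:quad} exactly. Let $J$ run through the sequence of Lemma \ref{lem:scales}, and define:
\[
\theta_J=\Pi_J\theta\,,\qquad y_J=\cK\theta_J\,,\qquad\varpi_J=\sum_i\dot\theta^i_J\wedge\theta^i_J\,,\qquad\zeta_J=\Pi_{2J}\zeta+\cK\,\Pi_{2J}(\varpi_J-\varpi)\,.
\]
We have $\theta_J=\bar\theta+\dF y_J$, and therefore $\varpi_J=\dF\langle\dot y_J,\theta_J\rangle$. Thus $\Pi_{2J}(\varpi_J-\varpi)$ is leafwise exact. Since $\varpi_J$ has only modes $|m|\leq2J$, we get $\dF\zeta_J=\varpi_J$.

As $\theta$ is smooth, $\varpi_J-\varpi$ tends to zero faster than any power of $J$ in every Sobolev norm. By Lemma \ref{lem:scales}, the operator $\cK\,\Pi_{2J}$ has norm $O(J)$ on every Sobolev space. Hence $\zeta_J\to\zeta$ in $C^\infty$. All the constructions commute with $G$, so:
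\[
h_J=\theta_J^2+\alpha\odot\zeta_J+F_0\alpha^2+g_N+\alpha\odot\dd f+F\alpha^2
\]
descends to $\Sigma$ and converges to $h$. In particular it is Riemannian for large $J$.

It remains to show that $h_J$ is standard. The form $\vartheta_J=\bar\theta+\dd y_J=\theta_J+\dot y_J\,\alpha$ is closed and equivariant. By Proposition \ref{prop:torus}, $\alpha^2+\vartheta_J^2+g_N$ is a model metric for large $J$. The invariant trigonometric polynomial $\eta_J=\zeta_J-\langle\dot y_J,\theta_J\rangle$ is leafwise closed. So it agrees on $T\cF$ with the invariant closed form $\chi_J=\bar\eta_J+\dd\cK\eta_J$. Consequently:
\[
h_J=(\alpha^2+\vartheta_J^2+g_N)+\alpha\odot(\chi_J+\dd f)+F_J\,\alpha^2
\]
for some function $F_J$ on $\Sigma$, and Lemma \ref{lem:model}(1) applies.

(3) If $\alpha$ is Diophantine, $\cK$ acts on smooth forms. The last paragraph then applies directly to $(\theta,\zeta)$ in place of $(\theta_J,\zeta_J)$, and shows that $h$ is standard.

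Suppose that $\alpha$ is not Diophantine, and let $h_0$ be a model metric. Its harmonic one-forms are parallel. Hence $\alpha=\sum_i\tau_i\eta_i$, where $\eta_1,\dots,\eta_r$ are linearly independent parallel forms with integral periods. For $m\in\Z^r$ write $\sum m_i\eta_i=\dd t_m$ with $t_m\colon\Sigma\to\R/\Z$, and let $\sigma_m$ be the component of $\dd t_m$ orthogonal to $\alpha$. The functions $e^{2\pi it_m}$ are mutually $L^2$-orthogonal, being joint eigenfunctions of the Killing fields dual to the $\eta_i$.

The constant $|\sigma_m|$ is comparable to $\max_{i,j}|m_i\tau_j-m_j\tau_i|$. So there is a sequence $m_j$ of strictly increasing norm with $0<|\sigma_{m_j}|\leq|m_j|^{-j}$. Abbreviate $t_j=t_{m_j}$ and $\sigma_j=\sigma_{m_j}$. The form:
\[
\zeta=\sum_j\cos(2\pi t_j)\,\sigma_j
\]
is smooth and leafwise closed. By Lemma \ref{lem:shift}, $h=h_0+\alpha\odot\zeta+C\alpha^2$ belongs to $\Sol(\Sigma,\alpha)$ for large $C$.

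Assume that $h=h_0'+\alpha\odot\dd f+F\alpha^2$ for a model metric $h_0'$. By Lemma \ref{lem:model}(2), the function $\langle\zeta-\dd f,\sigma_j\rangle$ is constant along the leaves, and hence constant. Integrating it against $\cos(2\pi t_j)$ with respect to $h_0$, we find:
\[
\tfrac12\,|\sigma_j|^2\,\mathrm{vol}(\Sigma)=\int_\Sigma\langle\dd f,\sigma_j\rangle\cos(2\pi t_j)=2\pi\,|\sigma_j|^2\int_\Sigma f\sin(2\pi t_j)\,.
\]
The last integral tends to zero by Bessel's inequality, a contradiction. So $h$ is not standard.

(4) The normalization is achieved by adding a constant multiple of $\alpha^2$ to $h_0$ and a constant to $f$. Given two normalized expressions, Lemma \ref{lem:model}(2) shows that $f-f'$ has parallel gradient on each leaf. Being bounded, it is constant along the leaves, and hence constant. Then $h_0'=h_0+(F-F')\alpha^2$. The condition on $|\alpha|$ gives $F=F'$ and $h_0=h_0'$, and so $f=f'$.
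\end{proof}

\begin{remark}
After replacing $v$ by $v+f$, the Killing development of \eqref{eq:std} becomes $h_0+F\alpha^2-\alpha\odot\dd v$. In the Diophantine case, every globally hyperbolic space-time with closed Cauchy hypersurface and lightlike parallel spinor is therefore an open subset of one of these. In the non-Diophantine case the theorem describes the solutions as limits, and we do not claim a parametrization by free data.
\end{remark}

\begin{corollary}
A closed connected spin manifold $\Sigma$ admits a parallel Cauchy pair with non-compact leaves if and only if it admits a Riemannian metric with a parallel spinor and $b_1(\Sigma)\geq2$. In that case $\Sigma$ is finitely covered by the product of a torus and a closed simply connected manifold, and it also admits a parallel Cauchy pair with compact leaves.
\end{corollary}

\begin{proof}
Necessity and the covering statement follow from Proposition \ref{prop:torus} and $b_1(\Sigma)\geq r$. Conversely, a metric with a parallel spinor is a model metric for each of its non-zero harmonic one-forms. If $b_1(\Sigma)\geq2$, some of these forms have $r=1$ and others have $r\geq2$.
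\end{proof}

\subsection{Parallel Cauchy pairs on closed three-manifolds}

Here we allow any spin structure, so that by Remark \ref{rem:n3} we are in the setting of \cite{MS}. The case of torus leaves is close to the results of \cite{AKM,AGK}, and we include it to make the list complete.

\begin{theorem}\label{thm:three}
The parallel Cauchy pairs $(h,\alpha)$ on closed oriented connected three-manifolds are exactly the following.
\begin{enumerate}
\item The leaves are planes or cylinders, $\Sigma=T^3$, and $h$ is a $C^\infty$ limit of metrics \eqref{eq:std} with $h_0$ flat and $\alpha$ parallel for $h_0$. Limits are unnecessary if and only if $\alpha$ is Diophantine.
\item The leaves are tori and, after rescaling $\alpha$, the manifold $\Sigma$ is the quotient of $\R\times T^2$ by a map $(s,y)\mapsto(s+1,\mathfrak k\,y+y_0)$ with $\mathfrak k\in\mathrm{SL}(2,\Z)$. Moreover $\alpha=\dd s$ and:
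\[
h=(P(s)\,\dd y)^2+\alpha\odot\dd f+F\alpha^2\,,\qquad f,F\in C^\infty(\Sigma)\,,
\]
where $P\colon\R\to\mathrm{GL}^+(2,\R)$ satisfies $P(s+1)\,\mathfrak k=P(s)$ and $\dot PP^{-1}$ is symmetric.
\end{enumerate}
Every $\mathfrak k\in\mathrm{SL}(2,\Z)$ occurs in (2).
\end{theorem}

\begin{proof}
A Riemannian three-manifold with a parallel spinor has trivial holonomy, so if it is closed it is a flat torus. Thus (1) follows from Theorem \ref{thm:main}.

Suppose that the leaves are compact, and normalize $\tau(\Gamma)=\Z$. The $D$-parallel frame consists of commuting vector fields. It gives coordinates $(s,y)\in\R\times T^2$ on the infinite cyclic cover in which $(e_l,e_n)=P(s)\,\dd y$ along the leaves. Then $h=\dd s^2+(P\,\dd y)^2+\dd s\odot\zeta$ for a one-form $\zeta$.

For the metric $\dd s^2+(P\,\dd y)^2$, the connection form of this frame is $-\dd s$ times the skew part of $\dot PP^{-1}$. By Lemma \ref{lem:shift}, the frame is $D$-parallel if and only if this is cancelled by $\frac12\dd s\otimes\dF\zeta$. A constant exact two-form on $T^2$ vanishes. So the condition is that $\dot PP^{-1}$ be symmetric and $\dF\zeta=0$. This also shows that all the metrics in (2) are solutions.

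A translation of $y$ depending on $s$ removes the leafwise mean of $\zeta$. Then $\zeta|_{T\cF}=\dF f$, where $f$ has mean zero on each leaf. The deck transformation preserves the frame, so it has the form $(s+1,\mathfrak k\,y+y_0(s))$ with $P(s+1)\mathfrak k=P(s)$. Invariance of $h$ forces $\dot y_0=0$ and the invariance of $f$, and then that of $F$.

Finally, positive definite matrices generate $\mathrm{GL}^+(2,\R)$. Indeed, by polar decomposition they generate a normal subgroup, which contains the positive scalars and non-central elements of $\mathrm{SL}(2,\R)$. Hence $\mathrm{Id}$ can be joined to $\mathfrak k^{-1}$ by a concatenation of paths $e^{tS}P_0$ with $S$ symmetric, reparametrized so as to be constant near their ends. Extend this path by $P(s+1)=P(s)\mathfrak k^{-1}$.
\end{proof}

\begin{remark}\label{rem:MS}
For plane and cylinder leaves, the normal forms stated in \cite[\S3.3]{MS} (we refer to the arXiv version of November 2020) are quotients of $\dd x_1^2+\dd x_2^2+e^{2\mathfrak u}\dd\theta^2$, whose leaves are totally geodesic. They do not exhaust the solutions. The metric \eqref{eq:std} satisfies $(\cL_Xh)|_{T\cF}=-2\,\mathrm{Hess}_\cF f$, and for dense leaves this vanishes only if $f$ is constant.
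\end{remark}

\section{The dominant energy condition}\label{sec:dec}

By \eqref{eq:ric}, a parallel Cauchy pair satisfies the dominant energy condition if and only if $\rho\geq0$. It satisfies the vacuum constraints, that is, it is \emph{constrained Ricci-flat} in the sense of \cite{MS}, if and only if $\rho=0$.

We use Galloway's splitting theorem \cite{Gal}: a globally hyperbolic space-time with $\Ric(U,U)\geq0$ for all timelike $U$ which contains a complete timelike line is isometric to $(\R\times S,-\dd t^2+h_S)$, with $(S,h_S)$ complete. Producing such a line from the absence of observer horizons is a familiar strategy in work on Bartnik's splitting conjecture. For space-times with timelike conformal symmetries it is carried out in \cite{CFH,GH}. Here the symmetry is null, and we use the closedness of $\alpha$ instead.

\begin{lemma}\label{lem:line}
For any Riemannian metric $h$ and any nowhere vanishing closed one-form $\alpha$ on $\Sigma$, the Killing development \eqref{eq:KD} contains a complete timelike line.
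\end{lemma}

\begin{proof}
Choose a compact set $K\subset\tilde\Sigma=\R\times L_0$ which projects onto $\Sigma$, and $\gamma\in\Gamma$ with $\min_{\gamma K}s\geq\max_Ks+1$. Join the points of $K$ to those of $\gamma K$ by curves which are affine in $s$ and project to minimizing geodesics of $L_0$. This shows that any two points $q,q'\in\Sigma$ are joined by a curve $c\colon[0,1]\to\Sigma$ with $\alpha(\dot c)\geq1$ and $|\dot c|\leq C$, where $C$ is independent of $q$ and $q'$.

Let $v_0=(C^2+1)/2$. The curve $t\mapsto(v+tv_0,c(t))$ has $g$-squared speed at most $C^2-2v_0=-1$. Concatenating such curves with an integral curve of $\partial_v$, we see that the Lorentzian distance satisfies:
\[
d\big((v,q),(v',q')\big)\geq\lfloor(v'-v)/v_0\rfloor\,,\qquad v'\geq v\,.
\]
A globally hyperbolic space-time with compact Cauchy hypersurface contains an inextendible maximizing causal geodesic \cite[Chapter 8]{BEE}. Along it $v$ takes every real value. By the estimate, it is timelike and has infinite length in both directions.
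\end{proof}

\begin{theorem}\label{thm:dec}
For a parallel Cauchy pair $(h,\alpha)$ on a closed manifold, with compact or dense leaves, the following are equivalent.
\begin{enumerate}
\item The dominant energy condition holds.
\item The pair is constrained Ricci-flat.
\item $h=h_0+\alpha\odot\dd f$ for a model metric $h_0$ and a function $f$.
\end{enumerate}
In that case the Killing development is isometric to $(\R\times\Sigma,-\dd t^2+h_0)$. For $n=3$ it is flat and $\Sigma=T^3$.
\end{theorem}

\begin{proof}
If (3) holds, then $g=h_0-\alpha\odot\dd(v-f)$ is locally the product of the Minkowski plane and a Ricci-flat leaf, which gives (2). Clearly (2) implies (1).

Assume (1). By \eqref{eq:ric}, Lemma \ref{lem:line} and Galloway's theorem, $g=-\dd t^2+h_S$. The slice $\{t=0\}$ is a spacelike Cauchy hypersurface, so it is a graph $v=f$ over $\Sigma$. Its induced metric is $h_0=h-\alpha\odot\dd f$. The slice is totally geodesic, so $\nabla^{h_0}\alpha=0$. By Lemma \ref{lem:shift}, $h_0\in\Sol(\Sigma,\alpha)$, and thus $h_0$ is a model metric. This proves (3) and the product structure. For $n=3$, model metrics are flat tori.
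\end{proof}

\begin{corollary}\label{cor:DW}
A closed connected spin manifold admits an initial data set satisfying the dominant energy condition whose Dirac--Witten operator is not invertible if and only if it admits a Riemannian metric with a parallel spinor. In particular, no such data exist if its fundamental group is not virtually abelian.
\end{corollary}

\begin{proof}
A metric with a parallel spinor, together with $\Theta=0$, is such a data set. Conversely, by \cite[Theorem 5.1]{AG}, such a data set carries a spinor which is parallel along $\Sigma$ for the space-time connection, and whose Dirac current is timelike or lightlike. In the timelike case, $\Sigma$ has a metric with a parallel spinor by \cite[Corollary 5.5]{AG}. In the lightlike case the data are those of a parallel Cauchy pair, and Theorem \ref{thm:dec} provides a model metric. Finally, closed Ricci-flat manifolds have virtually abelian fundamental group \cite{CG}.
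\end{proof}

\end{document}
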